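\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Anisotropic expanding curvature flows with an arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow $\partial_tu=fu^\alpha\sigma_k^\beta(\nabla^2u+uI)$ of support functions on $S^n$, where $\beta>0$ and $\alpha\le1-k\beta$. For $k<n$, the known convergence theorems require a power of $f$ to be spherically convex. We remove this requirement by following the flow among $k$-admissible functions. For every smooth positive $f$ and all these exponents, the flow has a global viscosity solution which is smooth for large times and converges exponentially, after normalisation, to the admissible soliton. The solution is smooth at all times unless $\frac1{k-1}<\beta\le1-\frac{2k}n$. No such $\beta$ exists if $k\le2$, if $n\le2k+2$, or if $n\le12$. The main tool is a concavity inequality for $\log\sigma_k$.
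\end{abstract}

\maketitle

\section{Introduction}

Convex hypersurfaces expanding by a function of their curvature radii become round in many situations; see Urbas \cite{Ur} and Gerhardt \cite{Ge}. If the speed also depends on the normal and on the support function, the limit is expected to solve a problem of Minkowski type, as in the work of Chou and Wang \cite{CW}.

Let $n\ge2$, $1\le k\le n$, $\beta>0$, and let $f$ be a smooth positive function on $S^n$. The principal radii of a convex hypersurface with support function $u$ are the eigenvalues of $W_u=\nabla^2u+uI$. We consider the flow
\begin{equation}\label{flow}
\partial_tu=fu^\alpha\sigma_k^\beta(W_u),\qquad u(\cdot,0)=u_0,
\end{equation}
where $\sigma_k$ is the $k$-th elementary symmetric function. Its solitons satisfy
\begin{equation}\label{soliton}
fu^{\alpha-1}\sigma_k^\beta(W_u)=c.
\end{equation}
This is the $L_p$ Christoffel--Minkowski equation with $p=1+(1-\alpha)/\beta$.

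Sheng and Yi \cite{SY} proved long time existence and convergence of \eqref{flow} for uniformly convex initial data when $\beta>1/k$ and $\alpha\le1-k\beta$. For $k<n$ they assumed that
\begin{equation}\label{convexf}
\nabla^2f^{\frac1{1+k\beta-\alpha}}+f^{\frac1{1+k\beta-\alpha}}I>0.
\end{equation}
The case $\beta=1$ is due to Ivaki \cite{Iv}. Ding and Li \cite{DL} allowed all $\beta>0$ when $\alpha\le0$ and $\alpha<1-k\beta$, again under \eqref{convexf}, and covered the whole range for $k=n$. Related flows are treated under similar conditions in \cite{BIS,Zh1}. The role of \eqref{convexf} is to preserve convexity, on which the curvature estimates rest, and Ivaki \cite{Iv} showed that convexity can be lost without it.

In this paper we show that the convergence does not depend on \eqref{convexf}. Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ be the G\aa rding cone. We call $u$ \emph{admissible} if $u>0$ and $W_u\in\Gamma_k$ everywhere. Every uniformly convex hypersurface enclosing the origin has an admissible support function. In general $X=ux+\nabla u$ parametrises a front $M_t$ with unit normal $x$, which may have singular points although $u$ is smooth. Put
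\[
q=1-k\beta-\alpha,\qquad
\tau=\begin{cases}q^{-1}\log(1+qt),&q>0,\\ t,&q=0.\end{cases}
\]

\begin{theorem}\label{main1}
Let $n\ge2$, $1\le k\le n$, $\beta>0$ and $\alpha\le1-k\beta$. Let $f$ be any smooth positive function, and let $u_0$ be smooth and admissible. Assume that
\begin{equation}\label{range}
(k-1)\beta\le1\qquad\text{or}\qquad\beta>1-\frac{2k}n.
\end{equation}
Then \eqref{flow} has a unique smooth admissible solution for all $t\ge0$.
\begin{itemize}
\item[(i)] If $q>0$, then $(1+qt)^{-1/q}u$ converges to the unique admissible solution $\bar u$ of \eqref{soliton} with $c=1$.
\item[(ii)] If $q=0$, then \eqref{soliton} has an admissible solution for exactly one $c>0$, and it is unique up to dilation. The functions $e^{-ct}u$ converge to one of these solutions $\bar u$.
\end{itemize}
The convergence is exponential in $\tau$, in every $C^m$ norm.
\end{theorem}

Condition \eqref{range} holds for every $\beta\ge1$. It holds for \emph{all} $\beta>0$ if $k\le2$, if $n\le2k+2$, or if $n\le12$. Without it we obtain the same asymptotic behaviour for a viscosity solution.

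\begin{theorem}\label{main2}
Make the assumptions of Theorem \ref{main1}, except for \eqref{range}. Then \eqref{flow} has a positive, locally Lipschitz viscosity solution on $S^n\times[0,\infty)$, which agrees with the smooth solution as long as the latter exists. There is $T<\infty$ such that this solution is smooth and admissible for $t\ge T$, and it converges as in Theorem \ref{main1}.
\end{theorem}

\begin{remark}
If $\bar u$ is uniformly convex, then $M_t$ is a smooth uniformly convex hypersurface for large $t$, and its rescalings converge smoothly. By Hu, Ma and Shen \cite{HMS} this happens when the matrix in \eqref{convexf} is merely semidefinite. In fact every uniformly convex $\bar u>0$ is the limit for the weight $f=\bar u^{1-\alpha}\sigma_k^{-\beta}(W_{\bar u})$. If $k<n$, the same formula with an admissible nonconvex $\bar u$ gives a flow along which every convex initial hypersurface loses convexity. So the admissible class cannot be avoided. We claim no novelty for the solvability of \eqref{soliton} itself, for which see \cite{HMS}.
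\end{remark}

\begin{remark}
We do not know whether the solution can be singular at intermediate times when $\frac1{k-1}<\beta\le1-\frac{2k}n$. We also do not address the uniqueness of viscosity solutions in that case.
\end{remark}

The difficulty is the $C^2$ estimate. For $k\beta>1$ the equation is not concave, and outside the positive cone inverse concavity is unavailable. We weight the second derivatives by a function of the speed. For $(k-1)\beta\le1$ it then suffices to use the concavity of $(\sigma_k/\sigma_1)^{1/(k-1)}$, a device from Guan, Li and Li \cite{GLL}. For the other range we prove Proposition \ref{concavity}. Inequalities of this kind were developed for elliptic curvature equations by Ren and Wang \cite{RW}, Zhang \cite{Zh2} and Yan \cite{Ya}. The closest is Yan's, where the constant $2k/n$ already appears and which could replace ours when $2k>n$. There the term $(\nabla\sigma_k\cdot\xi)^2/\sigma_k$ has coefficient $2$. Here it has coefficient $1$, which is what yields the threshold $1-2k/n$.

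Section 2 contains the algebraic inequality and Section 3 the a priori estimates. Theorems \ref{main1} and \ref{main2} are proved in Sections 4 and 5.

\section{Preliminary}

Throughout this section $k\ge2$. We write $F=\sigma_k$, and $F_p$, $F_{pi}$ for its derivatives with respect to the eigenvalues. The vector $(\lambda|p)$ is $\lambda$ with the $p$-th entry deleted. The following facts are standard; see \cite{WaX}. If $\lambda\in\Gamma_k$ and $\lambda_1\ge\dots\ge\lambda_n$, then $(\lambda|p)\in\Gamma_{k-1}$, $F_p>0$, $\lambda_k>0$, and
\begin{equation}\label{basic}
\lambda_1-\lambda_n\le\frac nk\lambda_1,\qquad
\sigma_{k-1}^{k-1}\ge c(n,k)\,\sigma_1\sigma_k^{k-2}.
\end{equation}
The functions $\sigma_k^{1/k}$ and $(\sigma_k/\sigma_1)^{1/(k-1)}$ are concave on $\Gamma_k$, also as functions of symmetric matrices. By Newton's inequality, $\sigma_k/\sigma_{k-1}$ is nondecreasing in each variable on $\Gamma_{k-1}$.

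\begin{lem}\label{zero}
Let $m\ge1$ and $y\in\overline\Gamma_m$. If $\sigma_m(y)=0$ and $y$ has at least $m$ nonzero entries, then $\sigma_{m+1}(y)<0$.
\end{lem}

\begin{proof}
If $\sigma_{m+1}(y)>0$, then $y\in\Gamma_{m+1}$, contrary to $\sigma_m(y)=0$. Suppose $\sigma_{m+1}(y)=0$. The polynomial $\prod(1+y_it)$ has only real roots, has degree at least $m$, and its $m$-th derivative has a multiple root at $0$. By Rolle's theorem the polynomial itself vanishes at $0$, which is false.
\end{proof}

A real polynomial is called \emph{stable} if it does not vanish when all its variables have positive imaginary part. By the Gauss--Lucas theorem, $\sigma_k$ is stable. The next lemma is well known; compare \cite{BBL}. We write $\mathbf1=(1,\dots,1)$.

\begin{lem}\label{garding}
If $P$ is stable, then $U=\{z\in\R^n:P(z+s\mathbf1)\ne0\text{ for all }s\ge0\}$ is convex.
\end{lem}

\begin{proof}
The top homogeneous part of $P$ is stable by Hurwitz's theorem, so it does not vanish at $\mathbf1$. Hence the homogenisation $t^{\deg P}P(z/t)$ is hyperbolic in the direction $(\mathbf1,0)$. Its hyperbolicity cone is convex by G\aa rding's theorem \cite{Ga}, and $U$ is the slice $t=1$ of this cone.
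\end{proof}

For $\lambda\in\Gamma_k$ with $\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ and $\xi\in\R^n$, define
\[
\kappa=\frac{\lambda_1F_1}F,\qquad
B(\xi)=-\sum_{p,i}(\log F)_{pi}\,\xi_p\xi_i+\frac2F\sum_{p>1}\frac{F_p\,\xi_p^2}{\lambda_1-\lambda_p}.
\]

\begin{prop}\label{concavity}
\begin{itemize}
\item[(i)] We always have
\[
B(\xi)\ge\frac{2k\kappa^2}{k+n\kappa}\,\frac{\xi_1^2}{\lambda_1^2}.
\]
\item[(ii)] Given $K,\varepsilon>0$, there is $\delta>0$ such that $\kappa\le K$ and $F\le\delta\lambda_1^k$ imply
\[
\kappa\ge1-\varepsilon,\qquad B(\xi)\ge(\kappa-\varepsilon)\frac{\xi_1^2}{\lambda_1^2}.
\]
\end{itemize}
\end{prop}

\begin{proof}
By homogeneity we may take $\lambda_1=1$.

(i) Put $\lambda'=(\lambda|1)$, $g=\sigma_k(\lambda')/\sigma_{k-1}(\lambda')$ and $y=\lambda_1+g$. Then $F=\sigma_{k-1}(\lambda')y$, and $y=1/\kappa$ at the given point. For $p>1$ introduce the variables $z_p=1/(1-\lambda_p)$. Consider the curve through $\lambda$ with velocity $\xi$ along which $\lambda_1,z_2,\dots,z_n$ are affine functions of the parameter. It has $\ddot\lambda_1=0$ and $\ddot\lambda_p=-2\xi_p^2/(1-\lambda_p)$, so $B(\xi)$ is the second derivative of $-\log F$ along it. Since $\log\sigma_{k-1}$ is concave and increasing,
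\begin{equation}\label{By}
B(\xi)\ge\frac{\dot y^2}{y^2}-\frac{\ddot g}y.
\end{equation}
If $k=n$, then $g=0$, $\kappa=1$, and (i) follows.

Let $k<n$ and $\rho=(n-k)/k=g(\mathbf1)$. On the open set
\[
\Omega=\{z\in(0,\infty)^{n-1}:\lambda'(z)\in\Gamma_{k-1}\}
\]
monotonicity gives $g\le\rho\max_{p>1}\lambda_p<\rho$. Thus $\Psi=1/(\rho-g)$ is positive and nondecreasing in each $z_p$. We claim that it is locally concave. The map $z\mapsto-1/z$ preserves the upper half-plane, and $\sigma_k$ is affine in each variable. Hence
\[
P(w,z)=-w\,z_2\cdots z_n\,\sigma_k\Big(-\rho-\frac1w,\,1-\frac1{z_2},\dots,1-\frac1{z_n}\Big)
\]
is a stable polynomial. For $z\in\Omega$,
\[
P(w,z)=z_2\cdots z_n\,\sigma_{k-1}(\lambda')\,(\rho-g)\,\big(w+\Psi(z)\big).
\]
Also $\Omega+s\mathbf1\subset\Omega$ for $s\ge0$. So the part over $\Omega$ of the convex set $U$ of Lemma \ref{garding} is exactly $\{w>-\Psi(z)\}$, which proves the claim.

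Along our curve the claim says that $-\ddot g\ge2\dot g^2/(\rho-g)$. Now $\rho-g=n/k-y$ and $\xi_1=\dot y-\dot g$. By \eqref{By} and the Cauchy--Schwarz inequality,
\[
B(\xi)\ge\frac1y\Big(\frac{\dot y^2}y+\frac{2\dot g^2}{n/k-y}\Big)\ge\frac{2\xi_1^2}{y(y+n/k)}.
\]
This is (i).

(ii) Take any sequence of points with $F\to0$ and $\kappa\le K$. It suffices to show that along a subsequence $\kappa\ge1-o(1)$ and $B(\xi)\ge(\kappa-o(1))\xi_1^2$, uniformly in $\xi$.

\emph{Step 1: separation of scales.} Both $\sigma_{k-1}(\lambda')=F_1$ and $\sigma_k(\lambda')=F-F_1$ tend to zero. By Lemma \ref{zero}, any limit of $\lambda'$ has at most $k-2$ nonzero entries, so $\lambda_k\to0$. Pass to a subsequence along which the ratios $\lambda_{i+1}/\lambda_i$, $i<k$, converge. Let $j\le k-1$ be the largest index for which $\epsilon:=\lambda_{j+1}/\lambda_j\to0$. Put
\begin{gather*}
l=k-j,\qquad r=\lambda_{j+1},\qquad\Pi=\lambda_1\cdots\lambda_j,\qquad E=\Pi r^{l+1},\\
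w=(\lambda_1^{-1},\dots,\lambda_j^{-1}),\qquad\mu=(\lambda_{j+1},\dots,\lambda_n),\qquad s_i=\sigma_i(\mu).
\end{gather*}
Since $\mu\in\Gamma_l$, we have $|\mu|\le Cr$. We may assume that $\mu/r\to\bar\mu\in\overline\Gamma_l$. By the choice of $j$, the vector $\bar\mu$ has at least $l$ positive entries. We have the identities
\begin{equation}\label{expand}
F=\Pi\sum_{i\ge0}\sigma_i(w)s_{l+i},\qquad
\lambda_p\sigma_k(\lambda|p)=\Pi\sum_{i\ge0}\sigma_i(w|p)s_{l+1+i}\quad(p\le j),
\end{equation}
and $|w||\mu|=O(\epsilon)$. Using $\lambda_pF_p=F-\sigma_k(\lambda|p)$, we obtain
\begin{equation}\label{asym}
\begin{aligned}
F&=\Pi r^l\big(\sigma_l(\bar\mu)+o(1)\big),\\
F_p&=\Pi r^{l-1}\big(\sigma_{l-1}(\bar\mu|p)+o(1)\big)&&(p>j),\\
\lambda_p^2F_p&=\lambda_pF-E\big(\sigma_{l+1}(\bar\mu)+o(1)\big)&&(p\le j).
\end{aligned}
\end{equation}
Here $\sigma_{l-1}(\bar\mu|p)>0$. This is trivial for $l=1$. For $l\ge2$, its vanishing would give $\sigma_l(\bar\mu)=\sigma_l(\bar\mu|p)<0$ by Lemma \ref{zero}.

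If $\sigma_l(\bar\mu)>0$, then $E=o(\lambda_jF)$. If $\sigma_l(\bar\mu)=0$, then $\sigma_{l+1}(\bar\mu)<0$ by Lemma \ref{zero}. In both cases \eqref{asym} gives $\kappa\ge1-o(1)$ and, for some $c>0$,
\begin{equation}\label{lower}
\lambda_p^2F_p\ge cE\quad(p\le j),\qquad r^2F_p\ge cE\quad(p>j).
\end{equation}
In particular $E\le CF_1=O(F)$. Also $F\le CrF_p$ for $p>j$.

\emph{Step 2: a test vector.} The matrix $D=-F\,\nabla^2\log F$ is positive semidefinite, and $D\lambda=\nabla F$. Put $\theta=1/(l+1)$ and consider the vector field
\[
V=\lambda_1^2e_1-\theta\sum_{p>j}\lambda_p^2e_p .
\]
From \eqref{expand} and $\sum_{p>j}\lambda_p^2\partial_ps_i=s_1s_i-(i+1)s_{i+1}$ we get
\begin{equation}\label{R}
\sum_{p>j}\lambda_p^2F_p=s_1F-R,\qquad R=\Pi\sum_{i\ge0}(l+1+i)\sigma_i(w)s_{l+1+i}.
\end{equation}
Therefore, identically in $\lambda$,
\begin{equation}\label{V}
V\cdot\nabla\log F=\lambda_1-\theta s_1-\frac NF,\qquad N=\lambda_1\sigma_k(\lambda|1)-\theta R.
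\end{equation}
The terms with $i=0$ cancel in $N$. Hence, writing $N_p=\partial_pN$,
\begin{equation}\label{N}
N=O(\epsilon E),\qquad\lambda_pN_p=O(\epsilon E)\ \ (p\le j),\qquad rN_p=O(\epsilon E)\ \ (p>j).
\end{equation}
Let $\zeta=V+(N/F)\lambda$ and $\omega=D\zeta$. Differentiating \eqref{V} and then setting $\lambda_1=1$, we find
\[
\omega_p=\begin{cases}
2F_1-F+N_1,&p=1,\\
N_p,&1<p\le j,\\
\theta(F-2\lambda_pF_p)+N_p,&p>j.
\end{cases}
\]
Thus $\omega_1=F(2\kappa-1+o(1))$. For $p>j$ we have $\lambda_p^2\omega_p=O(rE)=o(F)$. Moreover $N/F=o(1)$ and $\omega\cdot\lambda=\zeta\cdot\nabla F=O(F)$. It follows that
\begin{equation}\label{Dzeta}
\zeta\cdot D\zeta=F\big(2\kappa-1+o(1)\big).
\end{equation}
By \eqref{lower} and \eqref{N}, $N_p^2/F_p=o(F)$ for all $p$, and $F^2/F_p=o(F)$ for $p>j$. By \eqref{R} and the last line of \eqref{asym} with $p=1$,
\[
\sum_{p>j}\lambda_p^2F_p=(l+1)(F_1-F)+o(F)=O(F).
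\]
Since $2\theta\le1$ and $\kappa\ge1-o(1)$, these estimates give
\begin{equation}\label{omega}
\sum_{p>1}\frac{(1-\lambda_p)\omega_p^2}{2F_p}=2\theta(F_1-F)+o(F)\le F\big(\kappa-1+o(1)\big).
\end{equation}

Finally, we have
\[
\omega_1\xi_1=\zeta\cdot D\xi-\sum_{p>1}\omega_p\xi_p,\qquad
FB(\xi)=\xi\cdot D\xi+\sum_{p>1}\frac{2F_p\xi_p^2}{1-\lambda_p}.
\]
The Cauchy--Schwarz inequality, \eqref{Dzeta} and \eqref{omega} yield
\[
\big(2\kappa-1+o(1)\big)^2\xi_1^2\le\big(3\kappa-2+o(1)\big)B(\xi).
\]
As $(2\kappa-1)^2=\kappa(3\kappa-2)+(\kappa-1)^2$, this proves (ii).
\end{proof}

\section{A priori estimates}

For use in Section 5 we allow a slightly more general speed. Let $G$ be a smooth positive function on an open convex cone $\Gamma\supset\Gamma_n$ of symmetric matrices. Assume that $G$ is orthogonally invariant, concave and homogeneous of degree one, that $(G^{ij})=(\partial G/\partial W_{ij})>0$, and that $G$ vanishes on $\partial\Gamma$. Then $\sum G^{ii}\ge G(I)$. At a diagonal matrix, $G^{ii}\ge G^{jj}$ whenever $W_{ii}\le W_{jj}$. Put $b=k\beta$ and
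\[
v=fu^\alpha G(W_u)^b,\qquad Q=v/u.
\]
The flow $\partial_tu=v$ is \eqref{flow} when $G=\sigma_k^{1/k}$.

If $q>0$, we divide $u$ by $(1+qt)^{1/q}$ and use $\tau$ as time. If $q=0$, we divide $u$ by the factor which keeps $\int\log u$ constant. Keeping the names $u$ and $t$, we obtain the normalised flow
\begin{equation}\label{nflow}
\partial_tu=v-\eta u,\qquad
\eta=\begin{cases}1,&q>0,\\ |S^n|^{-1}\int_{S^n}Q,&q=0.\end{cases}
\end{equation}
Let $a^{ij}=bvG^{ij}/G$ and $\cL=\partial_t-a^{ij}\nabla_i\nabla_j$. Since $a^{ij}W_{ij}=bv$, differentiation gives
\begin{align}
\cL v&=v\big(\tr a+\alpha Q-(\alpha+b)\eta\big),\label{Lv}\\
\cL Q&=2u^{-1}a^{ij}u_iQ_j+qQ(\eta-Q).\label{LQ}
\end{align}
Below, $u$ is a smooth positive solution of \eqref{nflow} on $[0,T)$ with $W_u\in\Gamma$. The constants do not depend on $T$.

\begin{lem}\label{C1}
Let $q\ge0$. Then
\[
C^{-1}\le u\le C,\qquad C^{-1}\le Q\le C,\qquad|\nabla u|\le C,
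\]
and $|Q-1|\le Ce^{-qt}$ if $q>0$. The constant depends on $G$ only through positive upper and lower bounds for $G(I)$ and $G(W_{u_0})$.
\end{lem}

\begin{proof}
By \eqref{LQ}, $Q$ lies between two positive solutions of $y'=qy(1-y)$. This gives the assertions on $Q$. If $q>0$, integrating $\partial_t\log u=Q-1$ bounds $\log u$.

Let $w=\log u$ and $A=W_u/u=\nabla^2w+\nabla w\otimes\nabla w+I$. Then
\[
\partial_tw=Q-\eta,\qquad Q=fe^{-qw}G(A)^b,
\]
so $G(A)\le C$. Suppose that $|\nabla w|$ attains a positive maximum over $S^n\times[0,t_0]$ at a positive time. At that point choose a frame with $w_1=|\nabla w|$ and $\nabla^2w$ diagonal. Then $w_{1i}=0$ and $w_{1ii}\le0$ for all $i$. By the Ricci identity, $\nabla_1A_{ii}=w_{1ii}-(1-\delta_{1i})w_1$. Hence
\[
0\le\frac{Q_1}Q\le\frac{f_1}f-\frac{bw_1}{G(A)}\sum_{i\ge2}G^{ii}.
\]
If $A_{11}=1+w_1^2$ is the least eigenvalue of $A$, then $(1+w_1^2)G(I)\le G(A)\le C$. Otherwise $G^{ii}\ge G^{11}$ for some $i\ge2$, so $\sum_{i\ge2}G^{ii}\ge G(I)/2$. In both cases $w_1\le C$. When $q=0$, this also bounds $w$, because $\int w$ is constant.
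\end{proof}

In particular $v$ and $G(W_u)$ lie between positive constants, and $\eta$ is bounded. We come to the main estimate.

\begin{lem}\label{C2}
Let $G=\sigma_k^{1/k}$, $k\ge2$ and $q\ge0$, and assume \eqref{range}. Then $|W_u|\le C$.
\end{lem}

\begin{proof}
Write $W=W_u$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Put $F=\sigma_k(W)$ and $\Phi=fu^\alpha$, so that $v=\Phi F^\beta$. Note that $\lambda_1\ge C^{-1}$ and $|W|\le C\lambda_1$. We compute in a frame which diagonalises $W$ at the point considered. Then $a^{ii}=\beta vF_i/F$, and \eqref{basic} gives
\begin{equation}\label{tra}
\tr a\ge C^{-1}\lambda_1^{1/(k-1)}.
\end{equation}
The tensor $\nabla W$ is totally symmetric, and $W_{ii,ll}=W_{ll,ii}+\lambda_i-\lambda_l$. Also $\partial_tW=\nabla^2v+vI-\eta W$. By Lemma \ref{C1}, $|\nabla\log\Phi|\le C$ and $|\nabla^2\log\Phi|\le C\lambda_1$. Therefore
\begin{equation}\label{LW}
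\cL W_{ll}\le v\Big[\beta(\log F)''(\nabla_lW,\nabla_lW)+(\log v)_l^2\Big]-\lambda_l\tr a+C\lambda_1,
\end{equation}
where $(\log F)''$ is the second derivative with respect to the matrix. By \eqref{Lv}, $\cL v/v=\tr a+O(1)$.

In each case below we consider a maximum of a test function over $S^n\times[0,t_0]$. We may assume that it occurs at a positive time. Since $v$ lies between positive constants, it suffices to bound $\lambda_1$ at that point.

\emph{Case 1: $(k-1)\beta\le1$.} Let $H=\tr W$, and let $M$ be three times the upper bound for $v$. The test function is $H/(M-v)$. Put $e=v/(M-v)\in[C^{-1},1/2]$. At the maximum,
\[
(\log H)_l=-e(\log v)_l,\qquad0\le\frac{\cL H}H+e\,\frac{\cL v}v .
\]
The concavity of $(F/H)^{1/(k-1)}$ gives
\begin{align*}
\beta(\log F)''(\nabla_lW,\nabla_lW)&\le-\frac\beta{k-1}\big((\log F)_l-(\log H)_l\big)^2\\
&\le-\big((1+\beta e)(\log v)_l-(\log\Phi)_l\big)^2 .
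\end{align*}
So the bracket in \eqref{LW} is bounded above. Summing over $l$, we get $0\le C-(1-e)\tr a$, and \eqref{tra} bounds $\lambda_1$.

\emph{Case 2: $\beta>1-2k/n$.} Choose $\theta$ with
\begin{equation}\label{theta}
\max\{0,\,1-2k/n\}<\theta<\min\{1,\beta\},
\end{equation}
and put $m=1/\theta$. The test function is $\lambda_1v^{-m}$. If $C_0$ is its maximum, then $\varphi=C_0v^m$ touches $\lambda_1$ from above. Let $d$ be the multiplicity of $\lambda_1$ at the point of contact. There $\partial_t\varphi\le\partial_tW_{11}$, and by \cite[Lemma 5]{BCD},
\begin{equation}\label{bcd}
W_{pp',i}=\varphi_i\delta_{pp'}\quad(p,p'\le d),\qquad
\varphi_{ii}\ge W_{11,ii}+2\sum_{p>d}\frac{W_{1p,i}^2}{\lambda_1-\lambda_p}.
\end{equation}
Put $\xi_p=W_{pp,1}$ and $X_i=W_{11,i}/\lambda_1=m(\log v)_i$. From the definition of $\varphi$,
\begin{equation}\label{Lphi1}
\frac{\cL\varphi}{\lambda_1}=m\tr a-(1-\theta)\sum_ia^{ii}X_i^2+O(1).
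\end{equation}
Keeping only the terms $i=1$ and $i=p$ of the sums in \eqref{bcd}, we also have
\begin{equation}\label{Lphi2}
\cL\varphi\le\cL W_{11}-2\sum_{p>d}\frac{a^{11}\lambda_1^2X_p^2+a^{pp}\xi_p^2}{\lambda_1-\lambda_p}.
\end{equation}
For $p\ne i$ we have $F_{pi}\ge0$ and $(\lambda_i-\lambda_p)F_{pi}=F_p-F_i$. Hence
\begin{equation}\label{offdiag}
\begin{aligned}
(\log F)''(\nabla_1W,\nabla_1W)&=\sum_{p,i}(\log F)_{pi}\xi_p\xi_i-\frac1F\sum_{p\ne i}F_{pi}W_{pi,1}^2\\
&\le\sum_{p,i}(\log F)_{pi}\xi_p\xi_i-\frac2F\sum_{p>d}\frac{F_p-F_1}{\lambda_1-\lambda_p}\lambda_1^2X_p^2 .
\end{aligned}
\end{equation}
We now combine \eqref{LW} for $l=1$ with \eqref{Lphi1}--\eqref{offdiag} to obtain an upper bound for $(m+1)\tr a$. For $p>d$, the coefficient of $X_p^2$ in this bound is
\[
a^{pp}\Big(1-\theta-\frac{2\lambda_1}{\lambda_1-\lambda_p}\Big)\le a^{pp}\Big(1-\theta-\frac{2k}n\Big)\le0,
\]
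by \eqref{basic} and \eqref{theta}.

If $d\ge2$, then \eqref{bcd} and the symmetry of $\nabla W$ give $X_i=0$ for all $i\le d$. The concavity of $\log F$ then yields $\tr a\le C$, and we are done. If $d=1$, we obtain
\begin{equation}\label{final}
(m+1)\tr a\le C+\frac{\beta v}{\lambda_1}\Big[\Big((1-\theta)\kappa+\frac{\theta^2}\beta\Big)X_1^2-B(\xi)\Big],
\end{equation}
where $X_1=\xi_1/\lambda_1$. Since $1-\theta<2k/n$, Proposition \ref{concavity}(i) provides $K=K(n,k,\beta,\theta)$ such that the bracket is nonpositive when $\kappa\ge K$.

Suppose that $\kappa\le K$. As $F$ is bounded, Proposition \ref{concavity}(ii) applies with any fixed $\varepsilon$ once $\lambda_1$ is large enough. The bracket is then at most
\[
\Big(\varepsilon-\theta\Big(\kappa-\frac\theta\beta\Big)\Big)X_1^2\le\Big(2\varepsilon-\theta\Big(1-\frac\theta\beta\Big)\Big)X_1^2 .
\]
This is nonpositive for small $\varepsilon$, because $\theta<\beta$. Thus either $\lambda_1\le C$ or $\tr a\le C$, and \eqref{tra} completes the proof.
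\end{proof}

The equation need not be concave, so we obtain higher regularity on time slices, as in \cite{CRS}.

\begin{lem}\label{higher}
Let $q\ge0$. Suppose that the eigenvalues of $G^{ij}(W_u)$ lie in $[\Lambda^{-1},\Lambda]$ on $S^n\times[0,T)$. Then $W_u$ stays in a compact subset of $\Gamma$, and all derivatives of $u$ are bounded.
\end{lem}

\begin{proof}
By Lemma \ref{C1}, equation \eqref{LQ} is uniformly parabolic with bounded coefficients. The Krylov--Safonov theorem \cite{Kr} gives a uniform H\"older bound for $Q$. On each time slice,
\[
G(W_u)=(Qu^{1-\alpha}/f)^{1/b}.
\]
Here we may replace $G$ by the infimum of its tangent planes at the matrices $W_u(x,t)$ and their orthogonal conjugates. This operator is concave and uniformly elliptic on all symmetric matrices. Caffarelli's estimates \cite[Chapter 8]{CC} give a uniform $C^{2,\gamma}$ bound for $u(\cdot,t)$, for some $\gamma>0$. As $G(W_u)\ge C^{-1}$, the matrix $W_u$ stays in a compact subset of $\Gamma$. Since $\partial_tu$ is bounded, interpolation shows that $\nabla^2u$ is H\"older continuous in time as well. Parabolic Schauder theory gives the remaining bounds.
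\end{proof}

\section{Proof of Theorem \ref{main1}}

The equation is parabolic at admissible functions, so a unique smooth solution exists for a short time. The hypothesis of Lemma \ref{higher} is automatic when $k=1$. For $k\ge2$ it follows from Lemmas \ref{C1} and \ref{C2}, which confine $W_u$ to a compact subset of $\Gamma_k$. Hence the solution of \eqref{nflow} exists for all time, with uniform bounds on all derivatives.

If $q>0$, then $|\partial_t\log u|=|Q-1|\le Ce^{-qt}$. If $q=0$, then \eqref{LQ} is uniformly parabolic and has no zeroth order term. So $\min Q$ is nondecreasing and $\max Q$ is nonincreasing. The parabolic Harnack inequality \cite{Kr} shows that their difference decays exponentially. Thus $Q$ and $\eta$ converge exponentially to a constant $c>0$, and $\partial_t\log u=Q-\eta$ decays exponentially.

In both cases $u$ converges exponentially in $C^0$, and by interpolation in every $C^m$. The limit is an admissible solution of \eqref{soliton}. When $q=0$, the normalising factor $\exp\int_0^t\eta$ differs from $e^{ct}$ by a factor which converges exponentially to a positive constant. This gives the convergence stated in (i) and (ii).

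We recall the usual argument for uniqueness. Let $u_1,u_2$ be admissible solutions of \eqref{soliton} with constants $c_1,c_2$, and let $\rho=\max(u_1/u_2)$. At the maximum $W_{u_1}\le\rho W_{u_2}$, so $c_1\le\rho^{-q}c_2$. If $q>0$ and $c_1=c_2$, this gives $u_1\le u_2$, and by symmetry $u_1=u_2$. If $q=0$, it gives $c_1=c_2$ by symmetry, and the strong maximum principle yields $u_1=\rho u_2$. \qed

\section{Proof of Theorem \ref{main2}}

We extend $\sigma_k^\beta$ and $G=\sigma_k^{1/k}$ by zero outside $\Gamma_k$. They are then continuous and nondecreasing on all symmetric matrices. Viscosity solutions of \eqref{flow} are understood with this extension, in the usual sense \cite{CIL}.

Equation \eqref{soliton} is unchanged if $(\alpha,\beta,f,c)$ is replaced by
\[
\big(1+(\alpha-1)/\beta,\ 1,\ f^{1/\beta},\ c^{1/\beta}\big).
\]
The new exponents satisfy the assumptions of Theorem \ref{main1}. So the soliton $\bar u$ and the constant $c$ exist, with the stated uniqueness, for every $\beta>0$.

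\emph{Step 1: existence.} We use a variant of Trudinger's regularisation \cite{Tr}. If $W+\varepsilon(\tr W)I\in\Gamma_k$, let $G_\varepsilon(W)$ be the unique $s>0$ such that
\[
G\big(W+\varepsilon(\tr W-s)I\big)=s.
\]
Otherwise put $G_\varepsilon(W)=0$. Then $G_\varepsilon\to G$ locally uniformly. On the convex cone where it is positive, $G_\varepsilon$ is smooth, orthogonally invariant and homogeneous of degree one. It is concave there, since the conditions $G(W+\varepsilon(\tr W-s)I)\ge s>0$ define a convex set of pairs $(W,s)$. Implicit differentiation gives
\[
G_\varepsilon^{ij}=\frac{G^{ij}+\varepsilon S\delta_{ij}}{1+\varepsilon S},\qquad S=\sum_iG^{ii}\ge1 .
\]
The eigenvalues of this matrix lie between $\varepsilon/(1+\varepsilon)$ and $(1+\varepsilon)/\varepsilon$.

By Lemmas \ref{C1} and \ref{higher}, the flow $\partial_tu=fu^\alpha G_\varepsilon(W_u)^b$ with initial value $u_0$ has a global smooth solution $u_\varepsilon$. The bounds of Lemma \ref{C1} are uniform for small $\varepsilon$. So the functions $\log u_\varepsilon$ are uniformly Lipschitz on $S^n\times[0,\infty)$. A subsequence of $u_\varepsilon$ converges locally uniformly to a viscosity solution $u$ of \eqref{flow}, and $\log u$ is Lipschitz.

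\emph{Step 2: comparison with smooth solutions.} Let $w$ be a smooth admissible solution with $u\le w$ at time $t_0$. For $\delta>0$ put $\rho=e^{\delta(1+t-t_0)}$. At a first point of contact of $\rho w$ with $u$ we would have
\[
\partial_t(\rho w)\le\rho^{1-q}\partial_tw\le\rho\,\partial_tw,
\]
which is impossible. Letting $\delta\to0$ gives $u\le w$ for $t\ge t_0$. The same argument with $\delta<0$ shows that $u\ge w$ is preserved. In particular $u$ agrees with the smooth solution while that exists.

\emph{Step 3: uniform convergence.} If $q>0$, then $(s+qt)^{1/q}\bar u$ is a smooth solution for each $s>0$. Comparison for small and for large $s$ shows that $(1+qt)^{-1/q}u\to\bar u$ uniformly.

Let $q=0$, and put $h=u/(e^{ct}\bar u)$. By Step 2, $\max h$ is nonincreasing and $\min h$ is nondecreasing. Let $h_0>0$ be the limit of $\min h$. For some sequence $t_i\to\infty$, the functions $e^{-ct_i}u(\cdot,t_i+t)$ converge locally uniformly to a viscosity solution $u_\infty$. It satisfies
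\begin{equation}\label{minh}
\min_{S^n}\big(u_\infty-h_0e^{ct}\bar u\big)=0\qquad\text{for every }t.
\end{equation}
Suppose that $u_\infty(\cdot,0)\not\equiv h_0\bar u$. Then there is a smooth admissible $w_0\not\equiv h_0\bar u$ with $h_0\bar u\le w_0\le u_\infty(\cdot,0)$. The smooth solution starting from $w_0$ exists for a short time, and it lies below $u_\infty$ by Step 2. By the strong maximum principle it lies strictly above $h_0e^{ct}\bar u$ for $t>0$. This contradicts \eqref{minh}. Hence $u_\infty(\cdot,0)=h_0\bar u$, and the monotonicity of $\max h$ gives $h\to h_0$ uniformly. We replace $\bar u$ by $h_0\bar u$.

\emph{Step 4: eventual smoothness.} We use Y.~Wang's parabolic version \cite[Corollary 1.2]{WaY} of Savin's small perturbation theorem \cite{Sa}. It concerns a smooth solution $\varphi$ of a degenerate parabolic equation
\[
\partial_tu=\mathcal F(D^2u,Du,u,x,t)
\]
in the unit cylinder, where $\mathcal F$ is smooth and uniformly elliptic near the $2$-jets of $\varphi$. It states that for each small $\delta>0$, every viscosity solution sufficiently close to $\varphi$ in $L^\infty$ is $C^{2,\gamma}$ in the half cylinder, with a uniform bound, and lies within $\delta$ of $\varphi$ in $C^2$ there.

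The function $(1+qt)^{-1/q}u$, or $e^{-ct}u$ when $q=0$, is a viscosity solution of
\[
\partial_\tau u=fu^\alpha\sigma_k^\beta(W_u)-cu,
\]
and $\bar u$ is a smooth admissible stationary solution. We apply Wang's theorem in finitely many coordinate charts, on time intervals of unit length. By Step 3, for all large $\tau$ the rescaled solution is bounded in $C^{2,\gamma}$, and $W_u$ stays in a compact subset of $\Gamma_k$. Schauder theory shows that it is smooth. From such a time on, Lemmas \ref{C1} and \ref{higher} and the argument of Section 4 apply, and they give exponential convergence in every $C^m$. \qed

\end{document}
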